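\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{{\rm G}(n,m)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Power integrals of affine sections]{Brunn--Minkowski inequalities for power integrals of affine sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}: 52A40 (52A22)\\
\emph{Keywords}: Brunn--Minkowski inequality; Radon transform; Minkowski problem}

\begin{document}

\begin{abstract}
We consider the $q$-th moment of the volumes of the $m$-dimensional affine sections of a convex body in $\mathbb{R}^n$, where $2\leq m\leq n-1$. We prove the Brunn--Minkowski inequality for this functional, with its equality case, for all $q>0$ satisfying $(q-1)^2\leq \frac qm+\frac1{n-m}$. Li, Wan and Zhang obtained the inequality for $1\leq q\leq 1+\frac1m$ and for $q=2$. Our result closes the gap between these exponents for hyperplane sections and for two-dimensional sections in every dimension, and for all $m$ if $n\leq 6$. It holds for any distribution of the directions of the sections, and in that generality the range of $q$ is optimal if $n=2m$. As an application, we prove uniqueness in the associated Minkowski problem.
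\end{abstract}
\maketitle

\section{Introduction}

The Brunn--Minkowski inequality says that the $n$-th root of the volume is superadditive on convex bodies in $\Rn$. Its equality case implies that a convex body is determined up to translation by its surface area measure, which is the differential of the volume (see Schneider \cite{S14}). For any other homogeneous functional, an inequality of the same type is the natural route to uniqueness in the corresponding Minkowski problem.

Integral geometry provides a basic family of such functionals. Let $\G$ be the Grassmannian of linear $m$-subspaces of $\Rn$, and let $\nu_m$ be its Haar probability measure. For a convex body $K\subset\Rn$ and $q>0$, the \emph{section power integral} is
$$
I_{m,q}(K)=\int_{\G}\int_{\xi^\bot}\HH^m\big(K\cap(y+\xi)\big)^q\,dy\,d\nu_m(\xi).
$$
Thus $I_{m,q}(K)$ is the $q$-th moment of the $m$-plane Radon transform of $\mathbf{1}_K$. It is translation invariant and homogeneous of degree
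$$
N=n+m(q-1)>1.
$$
It equals the volume if $q=1$, and a constant multiple of the Riesz energy $\int_K\int_K\|x-y\|^{m-n}\,dx\,dy$ if $q=2$ (see Schneider, Weil \cite{SW08}). For $m=1$, we obtain the chord integrals, whose differentials and Minkowski problems were introduced by Lutwak, Xi, Yang, Zhang \cite{LXYZ24}.

\medskip
\noindent\textbf{The Brunn--Minkowski problem for section power integrals.} For which $m$ and $q$ does
\begin{equation}
\label{BM}
I_{m,q}(K+L)^{\frac1N}\geq I_{m,q}(K)^{\frac1N}+I_{m,q}(L)^{\frac1N}
\end{equation}
hold for all convex bodies $K,L\subset\Rn$?
\medskip

The closest earlier work is due to Li, Wan, Zhang \cite{LWZ26}. For $m=1$, they prove \eqref{BM} if $q\in[1,n+2]\cup\{n+3\}$, and show that it fails for large $q$. For sections of higher dimension, they obtain \eqref{BM} if
$$
1\leq q\leq 1+\frac1m\mbox{ \ \ or \ \ }q=2,
$$
and they discuss this case among the further problems in \cite[Section~10]{LWZ26}.

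Our argument does not use the rotation invariance of $\nu_m$. For a non-zero finite Borel measure $\mu$ on $\G$, we write $I_{m,q}^\mu$ for the functional defined with $\mu$ in place of $\nu_m$.

\begin{theorem}
\label{thm-BM}
Let $m\in\{2,\ldots,n-1\}$, let $\mu$ be a non-zero finite Borel measure on $\G$, and let $q>0$ satisfy
\begin{equation}
\label{range}
(q-1)^2\leq \frac qm+\frac1{n-m}.
\end{equation}
Then any convex bodies $K,L\subset\Rn$ satisfy
\begin{equation}
\label{BM-mu}
I_{m,q}^\mu(K+L)^{\frac1N}\geq I_{m,q}^\mu(K)^{\frac1N}+I_{m,q}^\mu(L)^{\frac1N},
\end{equation}
with equality if and only if $K$ and $L$ are homothetic.
\end{theorem}

Condition \eqref{range} means that $q_-\leq q\leq q_+$, where
$$
q_\pm=1+\frac1{2m}\pm\sqrt{\frac1{4m^2}+\frac1m+\frac1{n-m}}.
$$
In particular, we have the following cases.

\begin{coro}
\label{coro-cases}
Let $m\in\{2,\ldots,n-1\}$. The inequality \eqref{BM} holds, with equality only for homothetic bodies, provided that
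\begin{itemize}
\item $m=n-1$ and $0<q\leq 2+\frac1{n-1}$, or
\item $m=2$ and $\frac12\leq q\leq 2$, or
\item $n\leq 6$ and $1\leq q\leq 2$, or
\item $1\leq q\leq 1+\min\{m,n-m\}^{-1/2}$.
\end{itemize}
\end{coro}

Hence the gap $1+\frac1m<q<2$ is closed for hyperplanes and for $2$-planes in all dimensions, and for every $m$ if $n\leq 6$. We do not determine the full range of \eqref{BM}. The exponents $q\neq 2$ outside $[q_-,q_+]$ are not treated here. If $n\geq 7$ and $3\leq m\leq n-2$, they include the interval $q_+<q<2$.

On the other hand, for general $\mu$, the range in Theorem~\ref{thm-BM} cannot be enlarged by much. According to Example~\ref{example-two}, \eqref{BM-mu} fails for a suitable $\mu$ whenever
\begin{equation}
\label{range-fails}
(q-1)^2>\frac{q+1}{\min\{m,n-m\}}.
\end{equation}
Therefore, $q_+-1$ is of the optimal order for all $m$ and $n$, and \eqref{range} is exactly optimal if $n=2m$.

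We deduce Theorem~\ref{thm-BM} from an inequality that is linear in $\mu$, and so can be checked for one direction $\xi$ at a time.

\begin{theorem}
\label{thm-linear}
Let $m$, $\mu$ and $q$ be as in Theorem~\ref{thm-BM}. If the convex bodies $K,L\subset\Rn$ have the same volume, then
\begin{equation}
\label{linear}
I_{m,q}^\mu\left(\frac{K+L}2\right)\geq\frac{I_{m,q}^\mu(K)+I_{m,q}^\mu(L)}2,
\end{equation}
with equality if and only if $K$ and $L$ are translates.
\end{theorem}

Linear forms of the classical Brunn--Minkowski inequality under a side condition go back to Bonnesen; see \cite{S14} and Hern\'andez Cifre, Yepes Nicol\'as \cite{HY14}. The proof of Theorem~\ref{thm-linear} is a variant of the transport proof of the Borell--Brascamp--Lieb inequality \cite{Bor75,BL76}, in the tradition of Henstock, Macbeath \cite{HM53} and McCann \cite{McC97}. We transport the section functions themselves rather than their $q$-th powers, because their integrals do not depend on $\xi$.

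The passage from Theorem~\ref{thm-linear} to Theorem~\ref{thm-BM} is a derivative-free form of a familiar principle. A quadratic form that is non-positive on a hyperplane has at most one positive eigenvalue, and hence satisfies a reverse Cauchy--Schwarz inequality (compare Shenfeld, van Handel \cite{SvH19}).

Let us turn to the differential of $I_{m,q}$. We write $\partial'K$ for the set of $x\in\partial K$ at which $K$ has a unique exterior unit normal $u_K(x)$.

\begin{definition}
\label{def-measure}
Let $q>1$ and $m\in\{2,\ldots,n-1\}$. For a convex body $K\subset\Rn$, a point $x\in\Rn$ and a Borel set $\omega\subset S^{n-1}$, let
\begin{align*}
\Psi_K(x):=&\int_{\G}\HH^m\big(K\cap(x+\xi)\big)^{q-1}\,d\nu_m(\xi),\\
F_{m,q}(K,\omega):=&\;q\int_{\{x\in\partial'K:\,u_K(x)\in\omega\}}\Psi_K(x)\,d\HH^{n-1}(x).
\end{align*}
\end{definition}

Here $\Psi_K(x)$ is the centro-sectional functional of Cai, Leng, Wu and Xi with exponent $q-1$, evaluated at $K-x$ (see \cite{BHL26}).

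\begin{theorem}
\label{thm-Minkowski}
Let $q>1$ and $m\in\{2,\ldots,n-1\}$, and let $\sigma$ be a finite Borel measure on $S^{n-1}$. There exists a convex body $K\subset\Rn$ with $\sigma=F_{m,q}(K,\cdot)$ if and only if
\begin{itemize}
\item $\int_{S^{n-1}}u\,d\sigma(u)=o$, and
\item $\sigma$ is not concentrated on any great subsphere.
\end{itemize}
If \eqref{range} holds, then $K$ is unique up to translation.
\end{theorem}

The existence part follows by Aleksandrov's classical variational method. The point of Theorem~\ref{thm-Minkowski} is uniqueness.

The paper is organized as follows. Section~\ref{secPreliminaries} states the known results that we use. Section~\ref{secMoments} contains the main estimate, which concerns functions on $\R^{n-m}$. Theorems~\ref{thm-BM} and \ref{thm-linear} are proved in Section~\ref{secBM}, and their ranges are tested on boxes in Section~\ref{secExamples}. Section~\ref{secVariation} provides the variational formula, and Section~\ref{secMinkowski} proves Theorem~\ref{thm-Minkowski}.

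\section{Preliminaries}
\label{secPreliminaries}

A convex body in $\Rn$ is a compact convex set with non-empty interior. We write $V(K)$, $h_K$ and $\HH^j$ for the volume, the support function and the $j$-dimensional Hausdorff measure. We set $B^n$ to be the Euclidean unit ball and $\omega_n=V(B^n)$. If $o\in{\rm int}\,K$, then $\varrho_K$ is the radial function of $K$. Throughout the paper,
$$
k=n-m,\mbox{ \ and hence \ }N=mq+k.
$$

We use the classical Brunn--Minkowski inequality in two ways (see \cite{S14}). First, non-empty compact convex sets $P,Q\subset\R^m$ satisfy
\begin{equation}
\label{classical-BM}
\HH^m\left(\frac{P+Q}2\right)^{\frac1m}\geq\frac{\HH^m(P)^{\frac1m}+\HH^m(Q)^{\frac1m}}2.
\end{equation}
Secondly, for convex bodies $K,L\subset\Rn$,
\begin{equation}
\label{classical-equality}
V\left(\frac{K+L}2\right)=V(K)=V(L)\mbox{ \ implies that $K$ and $L$ are translates.}
\end{equation}

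For a convex body $K$ and $\xi\in\G$, we consider the section function
$$
A_{K,\xi}(y)=\HH^m\big(K\cap(y+\xi)\big),\qquad y\in\xi^\bot.
$$
It is bounded and has compact support, and Fubini's theorem gives
\begin{equation}
\label{Fubini}
\int_{\xi^\bot}A_{K,\xi}=V(K).
\end{equation}
The quantity $\int_{\xi^\bot}A_{K,\xi}^q$ is positive, translation invariant, monotone and $N$-homogeneous in $K$. Hence it is continuous on the space of convex bodies. Rotating $K$ instead of $\xi$ shows that it is continuous in $\xi$ as well. Thus $I^\mu_{m,q}$ is well defined, and it is also positive, translation invariant, monotone, $N$-homogeneous and continuous.

The next statement combines Brenier's theorem \cite{Bre91} with McCann's change of variables formula \cite{McC97}; see also \cite[Chapters~4 and 5]{Vil03}. Here $\nabla^2\varphi$ is the Hessian in the sense of Aleksandrov, and ${\rm Id}$ is the identity matrix.

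\begin{lemma}[Brenier, McCann]
\label{transport}
Let $A,B:\R^k\to[0,\infty)$ be compactly supported Borel functions with $0<\int A=\int B<\infty$. There exists a convex function $\varphi$ such that $T=\nabla\varphi$ pushes $A\,dy$ forward to $B\,dy$. The map $S(y)=\frac12(y+T(y))$ pushes $A\,dy$ forward to a measure that has a density $\rho$. For a.e. $y\in\{A>0\}$, we have
\begin{align}
\label{Jacobian-T}
A(y)=&\;B(T(y))\det\nabla^2\varphi(y),\\
\label{Jacobian-S}
A(y)=&\;\rho(S(y))\det\frac{{\rm Id}+\nabla^2\varphi(y)}2.
\end{align}
\end{lemma}

Finally, let $K$ be a convex body with $o\in{\rm int}\,K$, and let $g\in C(S^{n-1})$. If $|t|$ is small, then the Wulff shape
\begin{equation}
\label{Wulff}
K_t=\{x\in\Rn:x\cdot u\leq h_K(u)+tg(u)\mbox{ \ for }u\in S^{n-1}\}
\end{equation}
is a convex body. For $\gamma=\max_{S^{n-1}}|g|/h_K$, it satisfies
\begin{equation}
\label{Wulff-sandwich}
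(1-\gamma|t|)K\subset K_t\subset(1+\gamma|t|)K.
\end{equation}
We need two facts from Huang, Lutwak, Yang, Zhang \cite{HLYZ16}. For $\HH^{n-1}$ a.e. $v\in S^{n-1}$, the point $x=\varrho_K(v)v$ lies in $\partial'K$, and
\begin{equation}
\label{radial-derivative}
\lim_{t\to0}\frac{\varrho_{K_t}(v)-\varrho_K(v)}t=\frac{g(u_K(x))}{h_K(u_K(x))}\,\varrho_K(v).
\end{equation}
In addition, any bounded Borel function $\Upsilon$ on $\partial K$ satisfies
\begin{equation}
\label{boundary-sphere}
\int_{\partial K}\Upsilon(x)h_K(u_K(x))\,d\HH^{n-1}(x)=\int_{S^{n-1}}\Upsilon(\varrho_K(v)v)\varrho_K(v)^n\,d\HH^{n-1}(v).
\end{equation}

\section{An estimate for $q$-th moments}
\label{secMoments}

Condition \eqref{range} enters the proof only through the following inequality.

\begin{claim}
\label{cosh}
Let $m\geq2$ and $k\geq1$ be integers, and let $q>0$ satisfy $(q-1)^2\leq\frac qm+\frac1k$. Then
\begin{equation}
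\label{cosh-eq}
\left(\cosh\frac\tau m\right)^{mq}\left(\cosh\frac\tau k\right)^{k}\geq\cosh\big((q-1)\tau\big)\mbox{ \ for }\tau\in\R,
\end{equation}
with equality only if $\tau=0$.
\end{claim}
\begin{proof}
We may assume that $\tau>0$. Let $r=|q-1|$, and let $\theta(z)=\log\cosh z$, which is positive and increasing for $z>0$. We have to show that
\begin{equation}
\label{theta}
mq\,\theta\left(\frac\tau m\right)+k\,\theta\left(\frac\tau k\right)>\theta(r\tau).
\end{equation}
If $r\leq\frac1k$, then the second term on the left is at least $\theta(r\tau)$, and the first is positive. If $r\leq\frac1m$, then $mq\geq m-1\geq1$. Thus the first term is at least $\theta(r\tau)$, and the second is positive.

It remains to consider $r>\max\{\frac1m,\frac1k\}$. Since $\tanh$ is strictly concave on $[0,\infty)$ and vanishes at zero, the function
$$
\frac{\theta(z)}{z^2}=\int_0^1\frac{\tanh(sz)}z\,ds
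$$
is strictly decreasing for $z>0$. Therefore, the left hand side of \eqref{theta} is larger than
$$
\left(\frac{mq}{m^2}+\frac k{k^2}\right)\frac{\theta(r\tau)}{r^2}=\left(\frac qm+\frac1k\right)\frac{\theta(r\tau)}{r^2}\geq\theta(r\tau),
$$
as required.
\end{proof}

\begin{prop}
\label{moments}
Let $m$, $k$ and $q$ be as in Claim~\ref{cosh}. Let $A,B,C:\R^k\to[0,\infty)$ be bounded, compactly supported Borel functions such that $\int A=\int B>0$, and
\begin{equation}
\label{moments-cond}
C\left(\frac{y+z}2\right)^{\frac1m}\geq\frac{A(y)^{\frac1m}+B(z)^{\frac1m}}2\mbox{ \ whenever }A(y)B(z)>0.
\end{equation}
Then
\begin{equation}
\label{moments-eq}
\int_{\R^k}C^q\geq\frac12\int_{\R^k}A^q+\frac12\int_{\R^k}B^q.
\end{equation}
If equality holds, then $\int C=\int A$.
\end{prop}
\begin{proof}
Let $\varphi$, $T$, $S$ and $\rho$ be given by Lemma~\ref{transport}, and let $\Omega=\{A>0\}$. For a.e. $y\in\Omega$, the numbers $a=A(y)$ and $b=B(T(y))$ are positive. We define
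$$
\tau=\frac12\log\frac ab\mbox{ \ \ and \ \ }J=\det\frac{{\rm Id}+\nabla^2\varphi(y)}2,
$$
and regard $a$, $b$, $\tau$ and $J$ as functions of $y$. In particular, $a=\sqrt{ab}\,e^{\tau}$ and $b=\sqrt{ab}\,e^{-\tau}$.

\medskip
\noindent{\bf Step 1.} The inequality.

Since $S$ pushes $A\,dy$ forward to $\rho\,dy$, we deduce from \eqref{Jacobian-S} that
\begin{equation}
\label{change-variables}
\int_{\R^k}C^q\geq\int_{\{\rho>0\}}\frac{C^q}\rho\cdot\rho=\int_\Omega\frac{C(S(y))^q}{\rho(S(y))}\,A(y)\,dy=\int_\Omega(C\circ S)^q\,J.
\end{equation}
Condition \eqref{moments-cond} with $z=T(y)$ reads as
\begin{equation}
\label{fibre}
C\circ S\geq\sqrt{ab}\left(\cosh\frac\tau m\right)^m.
\end{equation}
According to \eqref{Jacobian-T}, the positive semidefinite matrix $\nabla^2\varphi$ has determinant $e^{2\tau}$. Thus Minkowski's determinant inequality yields
\begin{equation}
\label{base}
J\geq\left(\frac{1+e^{2\tau/k}}2\right)^k=e^\tau\left(\cosh\frac\tau k\right)^k.
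\end{equation}
Combining \eqref{fibre} and \eqref{base}, and then applying Claim~\ref{cosh}, we obtain a.e. on $\Omega$ that
\begin{align}
\nonumber
(C\circ S)^q\,J\geq&\;a\,(ab)^{\frac{q-1}2}\left(\cosh\frac\tau m\right)^{mq}\left(\cosh\frac\tau k\right)^k\\
\label{pointwise}
\geq&\;a\,(ab)^{\frac{q-1}2}\cosh\big((q-1)\tau\big)=\frac{a^q+a\,b^{q-1}}2.
\end{align}
Here $\int_\Omega a^q=\int A^q$. As $T$ pushes $A\,dy$ forward to $B\,dy$, we also have
$$
\int_\Omega a\,b^{q-1}=\int_{\{B>0\}}B^{q-1}\cdot B=\int_{\R^k}B^q.
$$
Therefore, \eqref{moments-eq} follows from \eqref{change-variables} and \eqref{pointwise}.

\medskip
\noindent{\bf Step 2.} The case of equality.

All integrals in \eqref{moments-eq} are finite. Thus equality in \eqref{moments-eq} forces equality in \eqref{change-variables}, and also in \eqref{fibre}, \eqref{base} and \eqref{pointwise} a.e. on $\Omega$. By Claim~\ref{cosh}, we have $\tau=0$ a.e. on $\Omega$, and in turn $C\circ S=A$ and $J=1$. Now \eqref{Jacobian-S} shows that $C\circ S=\rho\circ S$ a.e. on $\Omega$, that is, $C=\rho$ a.e. on $\{\rho>0\}$. Equality in \eqref{change-variables} means that $C=0$ a.e. on $\{\rho=0\}$. We conclude that $\int C=\int\rho=\int A$.
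\end{proof}

\section{The proofs of Theorems~\ref{thm-BM} and \ref{thm-linear}}
\label{secBM}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
Let $M=\frac12(K+L)$ and $\xi\in\G$. For $y,z\in\xi^\bot$, we have
$$
M\cap\left(\frac{y+z}2+\xi\right)\supset\frac12\big(K\cap(y+\xi)\big)+\frac12\big(L\cap(z+\xi)\big).
$$
By \eqref{classical-BM}, the functions $A=A_{K,\xi}$, $B=A_{L,\xi}$ and $C=A_{M,\xi}$ on the $k$-dimensional space $\xi^\bot$ satisfy \eqref{moments-cond}. In addition, $\int A=\int B>0$ by \eqref{Fubini} and $V(K)=V(L)$. Hence Proposition~\ref{moments} yields
\begin{equation}
\label{one-direction}
\int_{\xi^\bot}A_{M,\xi}^q\geq\frac12\int_{\xi^\bot}A_{K,\xi}^q+\frac12\int_{\xi^\bot}A_{L,\xi}^q.
\end{equation}
Integration with respect to $\mu$ proves \eqref{linear}.

If equality holds in \eqref{linear}, then it holds in \eqref{one-direction} for at least one $\xi$, because $\mu$ is non-zero. We deduce from Proposition~\ref{moments} and \eqref{Fubini} that $V(M)=V(K)=V(L)$. Thus $K$ and $L$ are translates by \eqref{classical-equality}. The converse follows from translation invariance.
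\end{proof}

For the rest of the section, we fix $m$, $\mu$ and $q$ as in Theorem~\ref{thm-BM}, and arbitrary convex bodies $K,L\subset\Rn$. For $z=(s,t)\in[0,\infty)^2\backslash\{o\}$, let
$$
M_z=sK+tL\mbox{ \ \ and \ \ }\Phi(z)=I_{m,q}^\mu(M_z)^{\frac1N}.
$$
The function $\Phi$ is positive, continuous and one-homogeneous.

\begin{lemma}
\label{touching}
Assume that there exist $z\in(0,\infty)^2$ and a linear function $\ell$ on $\R^2$ such that $\ell(z)=\Phi(z)$ and $\ell\leq\Phi$ in a neighbourhood of $z$. Then $K$ and $L$ are homothetic.
\end{lemma}
\begin{proof}
We choose $\varepsilon>0$ such that the disc $z+\varepsilon B^2$ is contained in $(0,\infty)^2$, and $0<\ell\leq\Phi$ holds on this disc. The function
$$
w\mapsto V(M_{z+w})-V(M_{z-w})
$$
is continuous and odd on the circle $\|w\|=\varepsilon$. Thus it vanishes at some point $w=(w_1,w_2)$ of this circle. As $K$ and $L$ are convex, we have $M_z=\frac12(M_{z+w}+M_{z-w})$. Using first Theorem~\ref{thm-linear}, then $0<\ell\leq\Phi$, and finally $N>1$, we deduce that
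\begin{align*}
\Phi(z)^N\geq&\;\frac{\Phi(z+w)^N+\Phi(z-w)^N}2\\
\geq&\;\frac{\ell(z+w)^N+\ell(z-w)^N}2\geq\ell(z)^N=\Phi(z)^N.
\end{align*}
Therefore, equality holds in Theorem~\ref{thm-linear}, and hence $M_{z+w}=M_{z-w}+2x$ for some $x\in\Rn$. In terms of support functions,
\begin{equation}
\label{support-relation}
w_1h_K(u)+w_2h_L(u)=x\cdot u\mbox{ \ for }u\in S^{n-1}.
\end{equation}
Adding \eqref{support-relation} for $u$ and for $-u$ gives a linear relation between the widths of $K$ and $L$, which are positive. Since $w\neq o$, it follows that $w_1w_2<0$. Now \eqref{support-relation} says that $K$ and $L$ are homothetic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-BM}]
Homothetic bodies give equality in \eqref{BM-mu} by homogeneity and translation invariance. Therefore, it is sufficient to show that
\begin{equation}
\label{reverse}
\Phi(1,1)\leq\Phi(1,0)+\Phi(0,1)
\end{equation}
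implies that $K$ and $L$ are homothetic.

Let $\ell_0(s,t)=s\Phi(1,0)+t\Phi(0,1)$. We consider the continuous function $\Phi/\ell_0$ on the segment connecting $(1,0)$ and $(0,1)$. It equals $1$ at both endpoints, and it is at most $1$ at the midpoint by \eqref{reverse}. Hence it attains its minimum $\lambda>0$ at a relative interior point $z$ of the segment. By homogeneity, $\lambda\ell_0\leq\Phi$ holds on $(0,\infty)^2$, with equality at $z$. Thus Lemma~\ref{touching} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro-cases}]
If $m=n-1$, then $q_-=0$ and $q_+=2+\frac1m$. In the other cases, we use that the solutions of \eqref{range} form an interval containing $1$. The exponent $q=2$ satisfies \eqref{range} if and only if $\frac2m+\frac1k\geq1$. This holds if $m=2$, if $k=1$, and if $(m,k)\in\{(3,2),(3,3),(4,2)\}$. In particular, it holds whenever $n\leq6$. If $m=2$, then $q=\frac12$ satisfies \eqref{range} as well. Finally, if $q\geq1$, then the right hand side of \eqref{range} is at least $1/\min\{m,k\}$.
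\end{proof}

\section{Two examples}
\label{secExamples}

Let $Q_j=[0,1]^j$. Our first example shows that \eqref{range} is the exact range of Theorem~\ref{thm-linear} for all $m$ and $n$.

\begin{example}
\label{example-one}
Let $\mu$ be the Dirac measure at $\R^m\times\{o\}$, and let
$$
K=e^{\tau/m}Q_m\times e^{-\tau/k}Q_k\mbox{ \ \ and \ \ }L=e^{-\tau/m}Q_m\times e^{\tau/k}Q_k.
$$
Both boxes have volume one, and \eqref{linear} coincides with \eqref{cosh-eq}. Comparing the coefficients of $\tau^2$ shows that \eqref{linear} fails for small $\tau\neq0$ if \eqref{range} does not hold.
\end{example}

The second example concerns Theorem~\ref{thm-BM}.

\begin{example}
\label{example-two}
Let $j=\min\{m,k\}$, and write $\Rn=\R^j\times\R^j\times\R^{n-2j}$. As $m-j\leq n-2j$, there is a coordinate subspace $\zeta\subset\R^{n-2j}$ of dimension $m-j$. Let $\mu$ give mass $\frac12$ to each of $\R^j\times\{o\}\times\zeta$ and $\{o\}\times\R^j\times\zeta$. For $|t|<1$, the box
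$$
P_t=(1+t)Q_j\times(1-t)Q_j\times Q_{n-2j}
$$
satisfies
\begin{align*}
I_{m,q}^\mu(P_t)=&\;\frac{(1+t)^{jq}(1-t)^j+(1-t)^{jq}(1+t)^j}2\\
=&\;1+\frac j2\Big(j(q-1)^2-(q+1)\Big)t^2+O(t^4).
\end{align*}
Since $P_t+P_{-t}=2P_0$, condition \eqref{range-fails} implies that $P_t$ and $P_{-t}$ violate \eqref{BM-mu} for small $t\neq0$. If $n=2m$, then \eqref{range-fails} is the negation of \eqref{range}.
\end{example}

\section{The variational formula}
\label{secVariation}

From now on, $\mu=\nu_m$. We linearize the $q$-th power by a bounded mean value factor and apply dominated convergence, as is done for central sections by B\"or\"oczky, Hu, Liu \cite[Section~7]{BHL26}.

\begin{prop}
\label{variation}
Let $q>1$ and $m\in\{2,\ldots,n-1\}$. If $K\subset\Rn$ is a convex body with $o\in{\rm int}\,K$, then $\Psi_K$ is bounded, and it is positive on $\partial'K$. For $g\in C(S^{n-1})$, the bodies $K_t$ in \eqref{Wulff} satisfy
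\begin{equation}
\label{variation-eq}
\lim_{t\to0}\frac{I_{m,q}(K_t)-I_{m,q}(K)}t=\int_{S^{n-1}}g\,dF_{m,q}(K,\cdot).
\end{equation}
\end{prop}
\begin{proof}
For $x\in\Rn$, $\xi\in\G$ and small $|t|$, let $a_t(x,\xi)=\HH^m(K_t\cap(x+\xi))$, and let
\begin{align*}
b_t(x,\xi)=&\int_0^1\big((1-s)a_0(x,\xi)+s\,a_t(x,\xi)\big)^{q-1}\,ds,\\
\Theta_t(x)=&\int_{\G}b_t(x,\xi)\,d\nu_m(\xi).
\end{align*}
As $q>1$, these functions are uniformly bounded, and $\Theta_0=\Psi_K$. We have $a_t^q-a_0^q=q\,b_t\cdot(a_t-a_0)$, where $b_t(\cdot,\xi)$ is constant on each translate of $\xi$. Thus Fubini's theorem and polar coordinates yield
\begin{align}
\nonumber
I_{m,q}(K_t)-I_{m,q}(K)=&\;q\int_{\Rn}(\mathbf{1}_{K_t}-\mathbf{1}_K)\,\Theta_t\,dx\\
\label{variation-polar}
=&\;q\int_{S^{n-1}}\int_{\varrho_K(v)}^{\varrho_{K_t}(v)}\Theta_t(rv)\,r^{n-1}\,dr\,d\HH^{n-1}(v).
\end{align}

Let $x\in\partial'K$. For $\nu_m$ a.e. $\xi$, we have $\xi\not\subset u_K(x)^\bot$. As the support cone of $K$ at $x$ is a half-space, the flat $x+\xi$ then contains a point $p\in{\rm int}\,K$. This proves that $\Psi_K(x)>0$.

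Next, let $x_t\to x$ as $t\to0$, and let $\xi$ and $p$ be as above. For any $\varepsilon\in(0,1)$ and small $|t|$, the body $K_t+x-x_t$ lies between the two bodies $p+(1\pm\varepsilon)(K-p)$. Hence $a_t(x_t,\xi)\to a_0(x,\xi)$, and dominated convergence gives $\Theta_t(x_t)\to\Psi_K(x)$.

We divide the inner integral in \eqref{variation-polar} by $t$. The quotient is uniformly bounded by \eqref{Wulff-sandwich}. By the previous paragraph and \eqref{radial-derivative}, for a.e. $v\in S^{n-1}$ it tends to
$$
\Psi_K(x)\,\frac{g(u_K(x))}{h_K(u_K(x))}\,\varrho_K(v)^n,\mbox{ \ where }x=\varrho_K(v)v.
$$
Now \eqref{variation-eq} follows from dominated convergence and \eqref{boundary-sphere}.
\end{proof}

Definition~\ref{def-measure} shows that $F_{m,q}(K,\cdot)$ is translation invariant and homogeneous of degree $N-1$ in $K$. For any convex body $K$, we may therefore move an interior point to the origin. Taking a linear $g$, and then $g=h_K$, in \eqref{variation-eq} shows that
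\begin{align}
\label{centered}
\int_{S^{n-1}}u\,dF_{m,q}(K,u)=&\;o,\\
\label{Euler}
\int_{S^{n-1}}h_K\,dF_{m,q}(K,\cdot)=&\;N\,I_{m,q}(K).
\end{align}

\begin{coro}
\label{Minkowski-inequality}
Let $m\in\{2,\ldots,n-1\}$, and let $q>1$ satisfy \eqref{range}. If the convex bodies $K,L\subset\Rn$ are not homothetic, then
$$
\int_{S^{n-1}}h_L\,dF_{m,q}(K,\cdot)>N\,I_{m,q}(K)^{1-\frac1N}I_{m,q}(L)^{\frac1N}.
$$
\end{coro}
\begin{proof}
We may assume that $o\in{\rm int}\,K$. According to Theorem~\ref{thm-BM}, the function $\psi(t)=I_{m,q}(K+tL)^{1/N}$ is concave for $t\geq0$, and
$$
\psi'_+(0)\geq\psi(1)-\psi(0)>I_{m,q}(L)^{\frac1N}.
$$
It remains to evaluate $\psi'_+(0)$ by Proposition~\ref{variation} with $g=h_L$.
\end{proof}

\section{Optimization problem and the proof of Theorem~\ref{thm-Minkowski}}
\label{secMinkowski}

\begin{prop}
\label{optimization}
Let $q>1$ and $m\in\{2,\ldots,n-1\}$, and let $\sigma$ satisfy the two conditions in Theorem~\ref{thm-Minkowski}. Then $\int_{S^{n-1}}h_K\,d\sigma$ attains a positive minimum among the convex bodies $K\subset\Rn$ with $I_{m,q}(K)=1$.
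\end{prop}
\begin{proof}
The integral is translation invariant by the first condition, so we may assume that $o\in K$. The two conditions provide an $\alpha>0$ depending only on $\sigma$ such that any $x\in K$ satisfies
\begin{equation}
\label{coercive}
\int_{S^{n-1}}h_K\,d\sigma\geq\int_{S^{n-1}}(x\cdot u)_+\,d\sigma(u)=\frac12\int_{S^{n-1}}|x\cdot u|\,d\sigma(u)\geq\alpha\|x\|.
\end{equation}
Hence a minimizing sequence lies in some ball $RB^n$. By \eqref{Fubini}, each of its members $K$ satisfies
$$
1=I_{m,q}(K)\leq(\omega_mR^m)^{q-1}V(K).
$$
Thus the Blaschke selection theorem gives a subsequence that tends to a convex body. This body is a minimizer by continuity, and the minimum is positive by \eqref{coercive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Minkowski}]
The first condition is necessary by \eqref{centered}. Since $\Psi_K>0$ on $\partial'K$, the measure $F_{m,q}(K,\cdot)$ has the same null sets as the surface area measure of $K$. Therefore, the second condition is necessary as well.

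For sufficiency, let $K$ be a minimizer in Proposition~\ref{optimization} with $o\in{\rm int}\,K$, and let $\lambda>0$ be the minimum. For $g\in C(S^{n-1})$ and small $|t|$, the body $K_t$ in \eqref{Wulff} satisfies
$$
\int_{S^{n-1}}(h_K+tg)\,d\sigma\geq\int_{S^{n-1}}h_{K_t}\,d\sigma\geq\lambda\,I_{m,q}(K_t)^{\frac1N},
$$
with equality at $t=0$. Differentiating the two outer expressions at $t=0$, we deduce from Proposition~\ref{variation} that $\sigma=\frac\lambda N\,F_{m,q}(K,\cdot)$. Since $N>1$, a suitable dilate of $K$ solves the problem.

Finally, we assume that \eqref{range} holds and $F_{m,q}(K,\cdot)=F_{m,q}(L,\cdot)$. If $K$ and $L$ were not homothetic, then \eqref{Euler} and Corollary~\ref{Minkowski-inequality} would yield
$$
N\,I_{m,q}(L)=\int_{S^{n-1}}h_L\,dF_{m,q}(K,\cdot)>N\,I_{m,q}(K)^{1-\frac1N}I_{m,q}(L)^{\frac1N},
$$
that is, $I_{m,q}(L)>I_{m,q}(K)$. Interchanging $K$ and $L$ gives the opposite inequality, which is a contradiction. Hence $L=rK+x$ for some $r>0$ and $x\in\Rn$. The homogeneity of $F_{m,q}$ implies $r^{N-1}=1$, and so $L$ is a translate of $K$.
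\end{proof}

\end{document}
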